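\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemBlowup}[thm]{Blow-up Lemma}
\newtheorem{lemExtension}[thm]{Extension Lemma}
\newtheorem{lemEmbedding}[thm]{Embedding Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
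\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\sw}{sw}

\title{A quadratic conductor formula holds\\ for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The conductor formula expresses the jump of the Euler characteristic in a degenerating family as a Milnor number. Both sides lift to the Grothendieck-Witt ring, where they no longer agree. We compute the difference for every proper family with smooth total space over a curve in characteristic zero, answering a question of Levine, Pepin Lehalleur and Srinivas in this setting. In odd characteristic, the formula holds with an additional Swan term whenever the special fibre has an embedded resolution.
\end{abstract}
\tableofcontents

\section*{Introduction}
When a smooth projective complex variety acquires isolated singularities in a one-parameter family with smooth total space, its Euler characteristic changes, up to sign, by the sum of their Milnor numbers. Deligne extended this formula to positive characteristic, where a Swan conductor has to be added \cite{Deligne}. Bloch proposed a version for non-isolated singularities \cite{Bloch}, which Kato and Saito proved in the presence of an embedded resolution \cite{KatoSaito}.

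Over a perfect field \(k\) of characteristic not two, both sides have refinements in the Grothendieck-Witt ring \(\GW(k)\). By a \define{degeneration} we mean a proper flat morphism \(f\colon X\to C\) from a smooth \(k\)-variety of dimension \(n+1\) to a smooth curve, with smooth generic fibre \(X_\eta\), together with a point \(o\in C(k)\) and a local parameter \(t\) at \(o\). Its \define{quadratic conductor} is
\[
\Delta(f):=\spe_t\chi(X_\eta)-\chi_c(X_o)\quad\in\GW(k).
\]
Here \(\chi\) and \(\chi_c\) are the quadratic Euler characteristic and its compactly supported version, and \(\spe_t\) sends \(\form{at^j}\) to \(\form{a(o)}\) for every unit \(a\). The \define{quadratic Milnor number} \(\mu(f)\in\GW(k)\) is the Euler number of the one-form \(d(t\circ f)\) along \(X_o\). For isolated singularities, it is the sum of the Eisenbud-Khimshiashvili-Levine forms on the Jacobian algebras \cite{KassWickelgren,BachmannWickelgren}.

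One might expect that \(\Delta(f)=(-1)^n\mu(f)\), but this already fails for \(x\mapsto x^3\) over \(\Q\). Levine, Pepin Lehalleur and Srinivas found such discrepancies and raised the question of a quadratic refinement of the conductor formula \cite{LPLS}. Writing \(\pf{a}:=\form1-\form a\) and \(\pf{a,b}:=\pf a\pf b\), we prove:

\begin{thm*}
Let \(f\colon X\to C\) be any degeneration over a field of characteristic zero. Let \(X'\to X\) be a sequence of blow-ups in smooth centres above \(o\) such that the fibre \(X'_o=\sum_i m_iE_i\) is supported on a simple normal crossings divisor. Then
\[
\Delta(f)=(-1)^n\mu(f)-\sum_i\pf{m_i}\,\chi_c(E_i^\circ)-\sum_{i<j}\pf{m_i,m_j}\,\chi_c(E_{ij}^\circ)
\]
in \(\GW(k)\), where \(E_i^\circ\) and \(E_{ij}^\circ\) consist of the points of \(E_i\) and of \(E_i\cap E_j\) that lie on no further component.
\end{thm*}

The singularities of \(X_o\) need not be isolated, and \(X_o\) need not be reduced. It follows that the naive formula always holds after multiplication by four, and that the determinant of the error is a special value of the zeta function of the monodromy (Corollary~\ref{cor:rho}). Theorem~\ref{thm:main} gives a version in odd characteristic, which allows wild ramification but assumes that a resolution exists. We do not treat mixed characteristic.

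The earlier formulas known to us concern special singularities. In \cite{LPLS}, the conductor is computed for hypersurfaces degenerating to a homogeneous or weighted-homogeneous cone, and the same expression is conjectured for singularities that are resolved by one weighted blow-up. Azouri proved this in characteristic zero, using motivic nearby cycles \cite{Azouri}. We recover the homogeneous formula in Example~\ref{ex:cone}. For isolated real singularities, the signature of our formula amounts to a theorem of Khimshiashvili \cite{Khimshiashvili}. Related global results are Levine's Riemann-Hurwitz formula \cite{Levine} and the work of Jin and Yang on a categorically defined Artin conductor \cite{JinYang}.

\paragraph{Method.}
We borrow the strategy by which Zibrowius shows that symmetric representation rings are \(\lambda\)-rings \cite{Zibrowius}. An identity between forms built from exterior powers is pulled back from a universal equivariant case. There, knowledge of the self-dual simple representations shows that a restriction map is injective, and one is left with a calculation on the planes \(e^\gamma\oplus e^{-\gamma}\) attached to characters \(\gamma\) of a torus. In our case the forms are Koszul complexes, and there is one plane for each component \(E_i\). The shortage of self-dual characters, which forces Zibrowius to extend his torus by an involution, works in our favour: it is the reason why our restriction map is injective.

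The underlying geometry is also classical. As \(u\) tends to zero, the graph of \(u\cdot d\log(t\circ f)\) degenerates to a union of conormal bundles, as in Ginsburg's description of characteristic cycles \cite{Ginsburg}. On the level of cycles, the limit does not depend on the multiplicities \(m_i\). On the level of forms, it does.

\paragraph{Outline.}
Section~\ref{sec:euler} recalls Euler numbers and determines their behaviour under blow-ups. In Section~\ref{sec:formula}, we reduce the theorem first to normal crossings and then to the universal case, which we settle in Section~\ref{sec:universal}. Section~\ref{sec:rho} contains consequences and examples.

\paragraph{Notation and conventions.}
All fields have characteristic not two, and \(k\) is perfect. An element of a Grothendieck-Witt ring of a field is determined by its rank and its Witt class, and we often treat the two separately. The invariant \(\chi_c\) is a ring homomorphism from the Grothendieck ring of \(k\)-varieties to \(\GW(k)\) that agrees with \(\chi\) on smooth proper varieties \cite{ABOWZ,LPLS,BejleriMcKean}. Given a degeneration, we put \(g:=t\circ f\), and we shrink \(C\) so that \(t\colon C\to\A^1\) is \'etale, \(t\) vanishes only at \(o\), and \(f\) is smooth outside \(X_o\).

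\section{Euler numbers}\label{sec:euler}

\subsection{Koszul classes}
Let \(Y\) be a smooth variety over a field, \(Z\subset Y\) a closed subset and \(L\) a line bundle. We write \(\W^i_Z(Y,L)\) for Balmer's Witt groups of perfect complexes supported on \(Z\), with respect to the duality defined by \(L\). They are unchanged when \(L\) is multiplied by a square, and they satisfy localization and excision \cite{Balmer}. They carry products, for which the boundary maps are linear up to sign \cite{GilleNenashev}. Pull-back to an affine bundle is an isomorphism \cite{Gille}. If \(Y\to S\) is smooth of relative dimension \(r\) and \(Z\) is proper over \(S\), Grothendieck duality yields a push-forward
\[
\textstyle\int_{Y/S}\colon \W^r_Z(Y,\omega_{Y/S})\to \W(S).
\]
It is \(\W(S)\)-linear, and it is compatible with base change and with proper push-forwards \cite{CalmesHornbostel,BachmannWickelgren}.

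Let \(\sigma\) be a section of a vector bundle \(V\) of rank \(r\), with zero scheme \(Z(\sigma)\). The exterior product makes the Koszul complex \(\Lambda^\bullet V^\vee\) of \(\sigma\) self-dual. We call the resulting element
\[
\kappa(V,\sigma)\in\W^r_{Z(\sigma)}(Y,\det V^\vee)
\]
the \define{Koszul class}, and we omit \(V\) from the notation when it is trivial. With the usual normalization of signs, these classes have the following properties \cite{BachmannWickelgren,CalmesHornbostel}.

\begin{itemize}
\item[(K1)] They are compatible with pull-backs and with isomorphisms of pairs \((V,\sigma)\). In particular, \(\kappa(V,a\sigma)=\form{a}^r\kappa(V,\sigma)\) for every unit \(a\).
\item[(K2)] We have \(\kappa(V'\oplus V'',(\sigma',\sigma''))=\kappa(V',\sigma')\kappa(V'',\sigma'')\). If \(\sigma\) lies in a subbundle \(V'\subset V\), then \(\kappa(V,\sigma)=\kappa(V',\sigma)\kappa(V/V',0)\), as one sees on the affine bundle of splittings.
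\item[(K3)] If \(\sigma\) is transversal to the zero section and \(i\) is the inclusion of \(Z(\sigma)\), then \(\kappa(V,\sigma)\cdot c=i_*i^*c\) for every class \(c\). Here the isomorphism \(\det V^\vee\otimes\omega_{Z(\sigma)}\cong i^*\omega_Y\) is given in a local frame of \(V\) by \(\nu\mapsto d\sigma_1\wedge\dots\wedge d\sigma_r\wedge\nu\).
\end{itemize}

\subsection{The quadratic Milnor number}
Let \(\alpha\) be a one-form on a smooth variety \(Y\) of dimension \(d\) over a field \(F\). After tensoring with \(\omega_Y\), its Koszul complex becomes
\[
K(\alpha)=\bigl(\OO_Y\to\Omega^1_Y\to\dots\to\Omega^d_Y\bigr).
\]
Up to signs that depend only on \(d\) and on the degrees, the differential is \(\alpha\wedge-\) and the pairing into \(\omega_Y\) is the exterior product.

\begin{defn}
If \(Z(\alpha)\) is proper, the \define{Euler number} \(e(Y,\alpha)\in\GW(F)\) is the class of the hypercohomology of \(K(\alpha)\) with its Serre duality pairing. For proper \(Y\), we put \(e(Y):=e(Y,0)\). The quadratic Milnor number of a degeneration is \(\mu(f):=e(X,dg)\).
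\end{defn}

The Witt class of \(e(Y,\alpha)\) is \(\int_{Y/F}\kappa(\Omega_Y,\alpha)\), and its rank is the degree of the localized top Chern class of \(\alpha\). The Euler number depends only on a neighbourhood of \(Z(\alpha)\) and is additive over the connected components of \(Z(\alpha)\). Since \(\GW(\A^1_F)=\GW(F)\), it is constant in smooth families over \(\A^1\) in which the zero scheme is proper over \(\A^1\). For proper \(Y\), the quadratic Gauss-Bonnet theorem and the formula for the Euler class of a dual bundle give
\begin{equation}\label{eq:GB}
e(Y)=(-1)^d\chi(Y),
\end{equation}
and this class is hyperbolic when \(d\) is odd \cite{Levine,LevineRaksit,BachmannWickelgren}.

\begin{lemBlowup}\label{lem:blowup}
Let \(Y\) be smooth of dimension \(d\) over \(k\), and let \(\pi\colon Y'\to Y\) be the blow-up in a smooth proper centre \(Z\), with exceptional divisor \(D\). For every one-form \(\alpha\) on \(Y\) with proper zero scheme,
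\[
e(Y',\pi^*\alpha)-e(Y,\alpha)=(-1)^d\bigl(\chi(D)-\chi(Z)\bigr).
\]
\end{lemBlowup}
\begin{proof}
For the moment, let \(\alpha\) be arbitrary. Pull-back of differential forms defines a morphism \(j\colon K(\alpha)\to R\pi_*K(\pi^*\alpha)\). The composition \(\omega_Y\to R\pi_*\omega_{Y'}\to\omega_Y\) of pull-back and trace is the identity, because it is so outside \(Z\). Hence \(j\) respects the pairings. As the pairing on \(K(\alpha)\) is non-degenerate, we obtain an orthogonal decomposition
\[
R\pi_*K(\pi^*\alpha)\cong K(\alpha)\perp K'
\]
in the derived category. The complex \(K'\) is supported on \(Z\), so its hypercohomology defines a class \(c(Y,Z,\alpha)\in\GW(k)\). This class depends only on a neighbourhood of \(Z\). When \(Z(\alpha)\) is proper, it is the left-hand side of the lemma.

The construction applies equally to smooth families of pairs \((Y,Z)\) over \(\A^1\) with \(Z\) proper over \(\A^1\), and it commutes with restriction to fibres. So \(c\) is constant in such families. By scaling \(\alpha\), we may assume that \(\alpha=0\). By deformation to the normal cone, we may replace \(Y\) by the normal bundle \(\mathcal N\) of \(Z\), and then by \(\PP(\mathcal N\oplus\OO)\). Now \(Y\) is proper, and the claim follows from \eqref{eq:GB} and the additivity of \(\chi_c\).
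\end{proof}

\section{The conductor formula}\label{sec:formula}

\subsection{Reduction to the case of normal crossings}
Let \(f\colon X\to C\) be a degeneration. Let \(E_1,\dots,E_N\) be those components of \(X_o\) whose multiplicities \(m_1,\dots,m_N\) are invertible in \(k\), and let \(E\) be their union. We call \(f\) \define{good} if \(E\) is a simple normal crossings divisor. For a non-empty subset \(I\subset\{1,\dots,N\}\), we then put
\[
E_I:=\bigcap_{i\in I}E_i,\qquad E_I^\circ:=E_I\setminus\bigcup_{j\notin I}E_j,\qquad m_I:=\prod_{i\in I}m_i.
\]
The form \(\theta:=dg/g\) is a section of \(\Omega_X(\log E)\) with residue \(m_i\neq0\) along \(E_i\). As such, it vanishes neither on \(E\) nor outside \(X_o\). So \(Z(\theta)\) is a proper scheme contained in \(X_o\setminus E\).

\begin{defn}
The \define{correction term} and the \define{Swan term} of a good degeneration are
\begin{align*}
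\rho(f)&:=\sum_i\pf{m_i}\,\chi_c(E_i^\circ)+\sum_{i<j}\pf{m_i,m_j}\,\chi_c(E_{ij}^\circ),\\
\sw(f)&:=\chi_c(X_o\setminus E)+(-1)^n\form{-1}^{n+1}e(X\setminus E,\theta).
\end{align*}
\end{defn}

The Swan term vanishes when all multiplicities of \(X_o\) are invertible in \(k\). Thus the theorem in the introduction is a special case of the following one.

\begin{thm}\label{thm:main}
Let \(f\) be a degeneration over a perfect field \(k\) of characteristic not two. Let \(f'\) be a good degeneration obtained from \(f\) by successively blowing up smooth centres in the special fibre. Then
\[
\Delta(f)+\sw(f')=(-1)^n\mu(f)-\rho(f')\qquad\text{in }\GW(k).
\]
\end{thm}

In characteristic zero, \(f'\) exists by Hironaka's theorem. We deduce Theorem~\ref{thm:main} from a formula for the generic fibre of a good degeneration.

\begin{thm}\label{thm:snc}
For every good degeneration, the following identity holds in \(\GW(k(\!(t)\!))\):
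\begin{equation}\label{eq:snc}
\form{t}\,e(X_\eta)+\form{-t}^{n+1}e(X\setminus E,\theta)=\mu(f)+\sum_{I\neq\emptyset}\form{m_It^{|I|}}\,e(E_I).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:snc}]
Blowing up a smooth centre \(Z\subset X_o\) with exceptional divisor \(D\) decreases \(\Delta(f)\) by \(\chi(D)-\chi(Z)\). By the Blow-up Lemma, it decreases \((-1)^n\mu(f)\) by the same amount. So we may assume that \(f=f'\).

Apply \(\spe_t\) to \eqref{eq:snc} and multiply by \((-1)^n\). Since \(E_I\) has dimension \(n+1-|I|\), equation \eqref{eq:GB} gives
\[
\Delta(f)+\sw(f)=(-1)^n\mu(f)-\chi_c(E)+\sum_{I\neq\emptyset}(-1)^{|I|-1}\form{m_I}\,\chi(E_I).
\]
By inclusion and exclusion, \(\chi_c(E)=\sum_{I\ne\emptyset}(-1)^{|I|-1}\chi(E_I)\). It therefore remains to check that
\begin{equation}\label{eq:rho-closed}
\rho(f)=\sum_{I\neq\emptyset}(-1)^{|I|-1}\pf{m_I}\,\chi(E_I).
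\end{equation}
If we substitute \(\chi(E_I)=\sum_{J\supset I}\chi_c(E_J^\circ)\) on the right-hand side, the coefficient of \(\chi_c(E_J^\circ)\) becomes
\[
\sum_{\emptyset\neq I\subset J}(-1)^{|I|-1}\bigl(\form1-\form{m_I}\bigr)=\prod_{i\in J}\pf{m_i}.
\]
This element has rank zero, and its Witt class is a \(|J|\)-fold Pfister form over the prime field. For \(|J|\geq3\) the form is isotropic: over a finite field this is clear, and over \(\Q\) it follows from Meyer's theorem, as the \(m_i\) are positive. Isotropic Pfister forms are hyperbolic, so only the terms with \(|J|\leq2\) survive.
\end{proof}

\begin{rem*}
Suppose that the whole special fibre of \(f'\) is supported on a normal crossings divisor. Comparing Theorem~\ref{thm:main} with the conductor formula of \cite{KatoSaito}, we find that the rank of \(\sw(f')\) is the Swan conductor of the cohomology of \(X_\eta\).
\end{rem*}

\subsection{Reduction to the universal case}\label{sec:reduction}
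Fix \(N\geq1\) and \(m_1,\dots,m_N\in k^\times\). Let the torus \(T=\Gm^N\) act on
\[
P:=\Spec k[u,s_1,y_1,\dots,s_N,y_N]
\]
in such a way that the \(i\)-th factor scales \(s_i\) and \(y_i\) with opposite weights \(\pm1\) and fixes the other variables. Let \(L_i\) be the equivariant line bundle for which \(s_i\) is an invariant section of \(L_i\) and \(y_i\) is an invariant section of \(L_i^{-1}\). Put \(L:=L_1\otimes\dots\otimes L_N\) and \(w_i:=s_iy_i\), and consider the \(T\)-stable subschemes
\[
P^\circ:=\{u\neq0\},\qquad \Gamma:=\{w_i=m_iu\text{ for all }i\},\qquad \Lambda:=\{w_i=0\text{ for all }i\}.
\]
Let \(\Sigma:=\Gamma\cup\Lambda\). We indicate Witt groups of \(T\)-equivariant complexes by a subscript \(T\). On \(P^\circ\) we have three equivariant classes of degree one, twisted by \(L_i\):
\[
A_i:=\kappa(L_i^{-1},y_i),\qquad B_i:=\kappa(L_i,s_i),\qquad G_i:=\kappa(L_i^{-1},\,y_i-m_iu/s_i).
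\]
The section in \(G_i\) is defined only where \(s_i\neq0\). However, its zero scheme \(\{w_i=m_iu\}\) is closed in \(P^\circ\), so the class extends to \(P^\circ\) by excision. Multiplying in the order of the indices, we define
\[
\gamma:=\prod_{i=1}^NG_i-\prod_{i=1}^N\bigl(A_i+\form{m_iu}B_i\bigr)\quad\in\W^N_{T,\Sigma\cap P^\circ}(P^\circ,L).
\]
The next lemma says that the hyperbola \(s_iy_i=m_iu\) degenerates to the two axes, with weights \(\form1\) and \(\form{m_iu}\), simultaneously for all \(i\).

\begin{lemExtension}\label{lem:extension}
Both \(\gamma\) and \(\form u\gamma\) are restrictions of classes in \(\W^N_{T,\Sigma}(P,L)\).
\end{lemExtension}

We postpone its proof to Section~\ref{sec:universal}.

\begin{proof}[Proof of Theorem~\ref{thm:snc}, assuming the Extension Lemma]
After adding an empty component of multiplicity one if necessary, we may assume that \(N\geq1\). In Step~1, we turn \(\gamma\) into a relation in \(\W(k(\!(t)\!))\). In Steps~2 and~3, we identify this relation with \eqref{eq:snc}. Step~4 compares the ranks.

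\medskip\noindent\textbf{Step 1.}
Let \(S\) be a second copy of \(C\). We write \(u\) for the function \(t\) on \(S\) and put \(S^\circ:=S\setminus\{o\}\). As \(t\) is \'etale, the graph of \(f\) is open and closed in the subscheme \(\{g=u\}\) of \(X\times S\). Let \(M\subset X\times S\) be the open complement of the remaining part of this subscheme. It contains \(X_o\times S\) and \(X\times\{o\}\).

Let \(Y\to M\) be the total space of \(\bigoplus_i\OO(-E_i)\). On \(Y\) we have the function \(u\), the line bundles \(L_i=\OO(E_i)\), their canonical sections \(s_i\) and the tautological sections \(y_i\) of \(L_i^{-1}\). These data define a morphism \(Y\to[P/T]\). We pull back equivariant classes and subschemes along it without changing their names. Note that \(\omega_{Y/S}=L\otimes\omega_X\), with local generator \(dy_1\wedge\dots\wedge dy_N\wedge\nu\) for a generator \(\nu\) of \(\omega_X\).

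Consider tuples \((\theta_1,\dots,\theta_N)\) in which \(\theta_i\) is a section of \(\Omega_X(\log E_i)\) with residue one along \(E_i\), and for which \(\sum_i m_i\theta_i=\theta\). Such tuples exist locally on \(X\), because \(m_1\) is invertible. Two of them differ by a tuple of regular forms \((\beta_i)\) with \(\sum_im_i\beta_i=0\). So they are the sections of an affine bundle over \(X\). Let \(\tilde Y\to Y\) be its pull-back to \(Y\). On \(\tilde Y\), the tautological tuple defines
\[
\xi:=\sum_iw_i\theta_i.
\]
Near a point of \(X\) that lies precisely on the components \(E_i\) with \(i\in I\), choose local equations \(x_i\) of these components, and trivialize \(L_i\) so that \(s_i=x_i\). Then
\begin{equation}\label{eq:xi}
\xi=\sum_{i\in I}y_i\,dx_i+\sum_{i=1}^Nw_i\,\varepsilon_i
\end{equation}
for certain regular forms \(\varepsilon_i\). Thus \(\xi\) is a regular section of the pull-back of \(\Omega_X\).

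Changing the tuple changes \(\xi\) by \(\sum_iw_i\beta_i\), which vanishes on \(\Gamma\) and on \(\Lambda\). Hence \(\xi\) descends to each of these two subschemes of \(Y\). Let \(Z\subset\Sigma\subset Y\) be the closed subset on which \(\xi=dg\).

We claim that \(Z\) is proper over \(S\). On each of \(\Gamma\) and \(\Lambda\), the \(w_i\) are functions of \(u\). In the local situation above, we have \(y_j=w_j/s_j\) for \(j\notin I\), and by \eqref{eq:xi} the equation \(\xi=dg\) expresses the remaining \(y_i\) as regular functions on \(M\). So \(Z\cap\Gamma\) and \(Z\cap\Lambda\) embed into \(M\) as closed subsets. Outside \(X_o\), the form \(dg\) has no zeros, while \(\xi=0\) on \(\Lambda\) and \(\xi=u\,dg/g\) on \(\Gamma\). Hence \(Z\) lies over the union of \(X_o\times S\) and the graph of \(f\). Both are proper over \(S\), and the claim follows.

For \(c\in\W^N_{T,\Sigma}(P,L)\), the class \(c\cdot\kappa(\Omega_X,dg-\xi)\) on \(\tilde Y\) is supported on the preimage of \(Z\). It therefore comes from a unique class in \(\W_Z^{N+n+1}(Y,\omega_{Y/S})\). Let \(\Phi(c)\in\W(S)\) be the push-forward of the latter. The same construction over \(S^\circ\) gives a compatible homomorphism
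\[
\Phi\colon\W^N_{T,\Sigma\cap P^\circ}(P^\circ,L)\to\W(S^\circ),
\]
which commutes with multiplication by \(\form u\) and \(\form{m_i}\). By the Extension Lemma, both \(\Phi(\gamma)\) and \(\form u\Phi(\gamma)\) come from \(\W(S)\). So their images in
\[
\W(k(\!(u)\!))=\W(k)\oplus\form u\W(k)
\]
both lie in the first summand. It follows that
\begin{equation}\label{eq:vanishing}
\Phi(\gamma)=0\quad\text{in }\W(k(\!(u)\!)).
\end{equation}

\medskip\noindent\textbf{Step 2.}
We compute \(\Phi(\prod_iG_i)\) over the function field \(F\) of \(S\). By (K2), \(\prod_iG_i\) is the Koszul class of the transversal section \((y_i-m_iu/s_i)_i\). Its zero scheme \(\Gamma_F\) projects isomorphically onto \(U:=M_F\setminus E_F\), and \(\xi=u\theta\) there. The Jacobian of this section with respect to the \(y_i\) is one. So by (K3),
\[
\Phi\bigl(\textstyle\prod_iG_i\bigr)=e(U,\,dg-u\theta)=e(U,\,(g-u)\theta)\quad\text{in }\W(F).
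\]
The zero scheme of \((g-u)\theta\) in \(U\) is the disjoint union of \(\{g=u\}\cong X_\eta\) and \(Z(\theta)_F\).

Near \(X_\eta\), our form is the transversal section \((1-u/g)\,dg\) of the line subbundle of \(\Omega_X\) spanned by \(dg\). The quotient bundle restricts to \(\Omega_{X_\eta}\), and \(d(1-u/g)=u^{-1}dg\) along \(X_\eta\). By (K2) and (K3), this component contributes \(\form u\,e(X_\eta)\).

Near \(Z(\theta)_F\), we use the family of forms \((\tau g-u)\theta\) with \(\tau\in\A^1\). Since \(g\) vanishes at all points of \(Z(\theta)\), the open set \(\{\tau g\neq u\}\) contains \(Z(\theta)_F\times\A^1\), and this is the zero scheme of the family there. So we may replace \((g-u)\theta\) by \(-u\theta\). By (K1), we obtain altogether
\begin{equation}\label{eq:G}
\Phi\bigl(\textstyle\prod_iG_i\bigr)=\form u\,e(X_\eta)+\form{-u}^{n+1}e(X\setminus E,\theta).
\end{equation}

\medskip\noindent\textbf{Step 3.}
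For \(I\subset\{1,\dots,N\}\), let \(\sigma_I\) be the section whose \(i\)-th component is \(s_i\) for \(i\in I\) and \(y_i\) for \(i\notin I\), and let \(\kappa_I\) be its Koszul class. Then, with \(m_\emptyset:=1\),
\[
\prod_i\bigl(A_i+\form{m_iu}B_i\bigr)=\sum_I\form{m_Iu^{|I|}}\,\kappa_I.
\]
Each \(\sigma_I\) is transversal. Its zero scheme \(\Lambda_I\) is the zero section of \(Y\) when \(I=\emptyset\). There \(\xi=0\), so \(\Phi(\kappa_\emptyset)=\mu(f)\) by (K3).

For \(I\neq\emptyset\), the scheme \(\Lambda_I\) is the total space of the conormal bundle \(\mathcal N^\vee\) of \(E_I\), multiplied by \(S\). By \eqref{eq:xi}, \(\xi\) restricts to the tautological section of \(\mathcal N^\vee\). As \(g\) vanishes on \(E_I\), the restriction of \(dg\) also lies in \(\mathcal N^\vee\), say \(dg=\sum_{i\in I}a_i\,dx_i\). Thus
\[
(dg-\xi)|_{\Lambda_I}=\sum_{i\in I}(a_i-y_i)\,dx_i
\]
is a transversal section of the subbundle \(\mathcal N^\vee\subset\Omega_X\). Its zero scheme is a copy of \(E_I\times S\), and the quotient bundle is \(\Omega_{E_I}\). So (K2) and two applications of (K3) reduce \(\Phi(\kappa_I)\) to the push-forward of \(\kappa(\Omega_{E_I},0)\).

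It remains to follow the orientations. Complete the \(x_i\) to local coordinates \((x_I,z)\) on \(X\). The first application of (K3) takes the generator \(dy_1\wedge\dots\wedge dy_N\wedge dx_I\wedge dz\) of \(\omega_{Y/S}\) to the generator \((-1)^{|I|}dy_I\wedge dz\) of \(\omega_{\Lambda_I/S}\), because \(dx_i\) and \(dy_i\) are exchanged for each \(i\in I\). This generator equals \(\bigwedge_{i\in I}d(a_i-y_i)\wedge dz\), so the second application takes it to \(dz\). No sign remains, and
\[
\Phi(\kappa_I)=e(E_I).
\]
Together with \eqref{eq:vanishing} and \eqref{eq:G}, this proves \eqref{eq:snc} in the Witt ring.

\medskip\noindent\textbf{Step 4.}
Regard \((g-u)\theta\) as a section of \(\Omega_X(\log E)\) on \(M\). Its zero locus is the union of the graph of \(f\) and \(Z(\theta)\times S\), which is proper over \(S\). So the degree of its localized top Chern class is the same on all fibres of \(M\to S\) \cite[\S\S\,10.2, 14.1]{Fulton}. On the generic fibre, the description of the zeros in Step~2 shows that this degree is the rank of the left-hand side of \eqref{eq:snc}.

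On the fibre over \(o\), the section is \(dg\). It is the pull-back along \(dg\colon X\to T^*X\) of the tautological one-form, viewed as a section of \(\Omega_X(\log E)\). If we write the tautological form locally as \(\sum_{i\in I}p_i\,dx_i+\sum_jp'_j\,dz_j\), its components in the logarithmic frame are \(x_ip_i\) and \(p'_j\). These form a regular sequence, which defines the reduced union of the zero section and the conormal bundles of all the \(E_J\). Intersecting the zero section with \(dg\) gives the rank of \(\mu(f)\). By the excess intersection formula, intersecting the conormal bundle of \(E_J\) with \(dg\) gives the rank of \(e(E_J)\). The sum is the rank of the right-hand side of \eqref{eq:snc}.
\end{proof}

\subsection{The universal case}\label{sec:universal}
We return to the representation \(P\) of \(T\). For a \(T\)-stable open subset of \(P\), the bounded derived category of equivariant coherent sheaves is a Verdier quotient of the corresponding category for \(P\), and likewise with supports. So localization and excision hold for the equivariant Witt groups \cite[\S\,2]{BalmerWalter}. In particular, there is an exact sequence
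\begin{equation}\label{eq:localization}
\W^N_{T,\Sigma}(P,L)\to\W^N_{T,\Sigma\cap P^\circ}(P^\circ,L)\xrightarrow{\;\partial\;}\W^{N+1}_{T,\Sigma_0}(P,L),
\end{equation}
where \(\Sigma_0:=\{u=w_1=\dots=w_N=0\}\). For each subset \(I\subset\{1,\dots,N\}\), let
\[
U_I:=\{y_i\neq0\text{ for }i\in I,\ \ s_j\neq0\text{ for }j\notin I\}\subset P.
\]

\begin{lemEmbedding}\label{lem:embedding}
In every degree, restriction defines an injection
\[
\W^*_{T,\Sigma_0}(P,L)\hookrightarrow\bigoplus_I\W^*_{T,\Sigma_0\cap U_I}(U_I,L).
\]
\end{lemEmbedding}
\begin{proof}
The set \(\Sigma_0\) is a product of \(N\) coordinate crosses, so it consists of \(3^N\) orbits. The sets \(\Sigma_0\cap U_I\) are the \(2^N\) open orbits. They are disjoint and closed in \(\bigcup_IU_I\). By excision, localization and induction on the number of remaining orbits, it suffices to prove the following claim. If \(O\subset\Sigma_0\) is a non-open orbit, and if \(U\subset P\) is a \(T\)-stable open subset in which \(O\) is closed, then \(\W^*_{T,O}(U,L)=0\).

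Let \(J\neq\emptyset\) be the set of indices \(i\) for which both \(s_i\) and \(y_i\) vanish on \(O\). The stabilizer of \(O\) is the subtorus \(T_J=\Gm^J\). Let \(\mathcal A\) be the abelian category of equivariant coherent sheaves on \(U\) supported on \(O\). Its objects have finite length. Its simple objects are the equivariant line bundles on \(O\), which correspond to the characters of \(T_J\).

If \(c\) denotes the codimension of \(O\), then \(\mathcal Ext^c(-,L)\) is an exact duality on \(\mathcal A\). As in \cite[\S\S\,5--6]{BalmerWalter}, the derived category with supports in \(O\) is equivalent to \(D^b(\mathcal A)\). Two of its four Witt groups vanish, and the other two are the Witt groups of symmetric and of skew-symmetric spaces in \(\mathcal A\).

The duality sends a line bundle \(H\) on \(O\) to \(H^{-1}\otimes L\otimes\det\mathcal N_{O/U}\). The weights of \(T_J\) on the tangent space of \(P\) add up to zero, and \(T_J\) acts trivially on the tangent space of \(O\). So it acts trivially on \(\det\mathcal N_{O/U}\). On characters, the duality is therefore given by \(\lambda\mapsto\lambda_L-\lambda\), where \(\lambda_L=\pm(1,\dots,1)\in\mathbb Z^J\) is the character of \(L\). As \(\lambda_L\) is not divisible by two, no simple object of \(\mathcal A\) is self-dual.

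Consequently, every simple subobject \(H\) of a symmetric or skew-symmetric space in \(\mathcal A\) is a sub-Lagrangian. By sub-Lagrangian reduction \cite[Lemma~5.3]{QSS}, the space is Witt equivalent to \(H^\perp/H\), which has smaller length. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of the Extension Lemma]
By \eqref{eq:localization} and the Embedding Lemma, it suffices to show that \(\partial\gamma\) and \(\partial(\form u\gamma)\) vanish on each \(U_I\). The torus acts freely on \(U_I\), with quotient \(\Spec k[u,w_1,\dots,w_N]\). We trivialize \(L_j\) by \(s_j\) for \(j\notin I\), and \(L_i\) by \(y_i^{-1}\) for \(i\in I\). On \(U_I\cap P^\circ\), our classes then become
\[
\begin{array}{llll}
A_j=\kappa(w_j),\quad & B_j=0,\quad & G_j=\kappa(w_j-m_ju) & \text{ for }j\notin I,\\[2pt]
A_i=0, & B_i=\kappa(w_i),\quad & G_i=\kappa(1-m_iu/w_i)\quad & \text{ for }i\in I.
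\end{array}
\]
For \(i\in I\), property (K1) gives \(G_i=\form{w_i}\,\kappa(w_i-m_iu)\) near the support of \(G_i\). The Koszul complex of \(w_i-m_iu\) resolves a module on which \(w_i\) acts as \(m_iu\), so \(G_i=\form{m_iu}\,\kappa(w_i-m_iu)\). Hence \(\gamma\) is the restriction of
\[
\delta:=\kappa(w_1-m_1u,\dots,w_N-m_Nu)-\kappa(w_1,\dots,w_N),
\]
multiplied by \(\form{m_Iu^{|I|}}\). It remains to see that \(\partial\delta\) and \(\partial(\form u\delta)\) vanish.

The class \(\delta\) is defined on all of \(U_I\), with support in \(\Sigma\). So \(\partial\delta=0\), and by linearity of the boundary map
\[
\partial(\form u\delta)=\pm\kappa(u)\cdot\delta=\pm\bigl(\kappa(u,w_1-m_1u,\dots,w_N-m_Nu)-\kappa(u,w_1,\dots,w_N)\bigr).
\]
The two sections on the right differ by an automorphism of \(\OO^{N+1}\) of determinant one. By (K1), their Koszul classes agree.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:snc}.

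\section{The correction term}\label{sec:rho}
From now on, \(k\) has characteristic zero. By Theorem~\ref{thm:main}, the correction term
\[
\rho:=\rho(f')=(-1)^n\mu(f)-\Delta(f)
\]
does not depend on the resolution \(f'\). Let
\[
\zeta(z):=\prod_q\det\bigl(1-z\varphi\mid H^q(X_{\bar\eta},\Q_\ell)\bigr)^{(-1)^q}
\]
be the zeta function of the geometric monodromy \(\varphi\) around \(o\). We write \(\zeta^*\) for its leading coefficient as a Laurent series in \(1-z\).

\begin{cor}\label{cor:rho}\hfill
\begin{itemize}
\item[(a)] For every degeneration, \(4\Delta(f)=(-1)^n4\mu(f)\).
\item[(b)] If all \(m_i\) are squares in \(k\), then \(\Delta(f)=(-1)^n\mu(f)\). This applies to all semistable degenerations, and to all degenerations over fields that are pythagorean or contain \(\bar\Q\).
\item[(c)] The determinant of \(\rho\) is the square class of the rational number \(\zeta^*\). In particular, \(\Delta(f)\neq(-1)^n\mu(f)\) whenever \(\zeta^*\) is not a square in \(k\).
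\end{itemize}
\end{cor}
\begin{proof}
A positive integer \(m\) is a sum of four squares, so \(4\form m=4\form1\). This proves (a), and (b) is immediate. For (c), let \(\chi_i\) be the rank of \(\chi_c(E_i^\circ)\). Modulo the square of the fundamental ideal, \(\rho\) is congruent to \(\sum_i\chi_i\pf{m_i}\), so its determinant is \(\prod_im_i^{\chi_i}\). On the other hand, A'Campo's formula \cite{ACampo} states that \(\zeta(z)=\prod_i(1-z^{m_i})^{\chi_i}\), whence \(\zeta^*=\prod_im_i^{\chi_i}\).
\end{proof}

The factor four is optimal. For \(x\mapsto x^3\) over \(\Q\) we have \(\rho=\pf3\), which has order four because \(3\) is not a sum of two rational squares.

If \(n\geq1\) and the singularities of \(X_o\) are isolated, we can choose all centres above the singular points. The strict transform of \(X_o\) has multiplicity one, so only strata contained in exceptional divisors contribute to \(\rho\). Thus \(\rho\), like \(\mu(f)\), is a sum of local terms, one for each singular point.

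\begin{example}\label{ex:cone}
Let \(n\geq1\). Suppose that \(X_o\) has a single singular point, which is rational and whose tangent cone is the cone over a smooth hypersurface \(V\subset\PP^n\) of degree \(m\). One blow-up suffices, and
\[
\rho=\pf m\bigl(\chi(\PP^n)-\chi(V)\bigr).
\]
Note that \(\pf m\) annihilates hyperbolic forms. For even \(n\), we therefore have \(\rho=\pf m\). For odd \(n\), the Blow-up Lemma and Theorem~\ref{thm:snc} give \(0=\mu(f)-\form1+\form m\chi(V)\) in \(\W(k)\), so that \(\rho=\pf m(\form1-\mu(f))\). In both cases,
\[
\Delta(f)=\form m-\form1+(-\form m)^n\mu(f).
\]
This is the homogeneous formula of \cite{LPLS,Azouri}.
\end{example}

For families of curves, the correction term can be expressed without a resolution when the branches are rational.

\begin{prop}
Let \(n=1\). Suppose that \(X_o\) has a single singular point, and that this point and each of the \(r\) geometric branches through it are defined over \(k\). Let \(\ell_{ab}\) be the intersection multiplicities of the branches, and let \(q\) be the quadratic form
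\[
\sum_{a<b}\ell_{ab}(z_a-z_b)^2\quad\text{on}\quad k^r/k\cdot(1,\dots,1).
\]
Then \(\rho=q-(r-1)\form1\), and \(\mu(f)\) is Witt equivalent to \(\form{-1}q\).
\end{prop}
\begin{proof}
The singularity is resolved by blowing up \(s\geq1\) rational points. Consider the dual graph whose vertices are the exceptional curves and the strict transforms of the \(r\) branches. It is a tree, and its \(s+r-1\) edges correspond to rational points. The Euler characteristics of smooth proper curves are hyperbolic, so \eqref{eq:rho-closed} gives
\[
\rho=Q-(s+r-1)\form1,\qquad\text{where }Q:=\sum_{\text{edges }ij}\form{m_im_j}.
\]
As the graph is a tree, \(Q\) is the class of the form \(\sum m_im_j(z_i-z_j)^2\) on the space of functions on the vertices modulo constants. This is the negative of the intersection form on divisors \(\sum_iz_im_iE_i\), provided that we define the self-intersections of the branches so that \(\sum_im_iE_i\) lies in the radical.

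On the span of the exceptional curves, \(Q\) restricts to \(s\form1\). The orthogonal complement is spanned by the total transforms of the branches. Their mutual intersection numbers are the \(\ell_{ab}\), and their sum lies in the radical. Hence \(Q=s\form1+q\), which proves the first claim.

Finally, \(X_\eta\) and the normalization of \(X_o\) have hyperbolic Euler characteristics, so \(\Delta(f)=(r-1)\form1\) in \(\W(k)\). The second claim now follows from \(\Delta(f)=-\mu(f)-\rho\).
\end{proof}

For instance, the singularity \((y^2-x^3)(x^3-y^4)\) is not semi-quasi-homogeneous. It has Milnor number \(19\) and two branches with intersection multiplicity six. If it is the only singularity of \(f\), then
\[
\mu(f)=9\form{1,-1}+\form{-6}\qquad\text{and}\qquad\Delta(f)=-\mu(f)+\form1-\form6.
\]

\end{document}
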